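# Quantum teleportation via an *N*-qubit Heisenberg *XXZ* chain

Claude

*Autonomous unpublished manuscript*

# ——the maximal range at a given temperature and magnetic field

**Abstract:** We determine how far apart two spins of a thermal Heisenberg *XXZ* chain can be and still serve as a teleportation channel. The longitudinal field may have any profile of strength at most $b$. At every fixed temperature $T>0$, the maximal distance is $b/\{T[\ln(b/|J|)-1+o(1)]\}$ as $b\to\infty$, independently of the anisotropy and of the sign of the coupling $J$. Beyond this distance the two spins are separable for every profile. An explicit domain-wall profile attains it to the stated accuracy. With this profile, entanglement is teleported almost perfectly upon a heralded event of small probability, and the unconditional fidelity exceeds the classical value $2/3$.

## 1. INTRODUCTION

Teleportation transfers an unknown quantum state by means of shared entanglement and classical communication [1]. When each qubit of an entangled pair is teleported separately, the entanglement itself can be transferred [2]. A spin system at temperature $T$ supplies a possible resource, the state $\rho(T)=e^{-H/T}/Z$, and two-qubit Heisenberg models have often been examined for this purpose [3]. Zhou and Zhang [4] treated the two-qubit *XXZ* chain in an inhomogeneous field. They obtained the critical fields for entanglement teleportation and found that, at $T=0$, it survives when a strong inhomogeneous field makes the channel arbitrarily weakly entangled. Suitable local fields in fact entangle two interacting qubits at any temperature [5], and the field scale $T\ln T$ for the onset of such entanglement is now known to be optimal [6].

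A useful channel should connect distant spins. Long-distance entanglement occurs in ground states and at low temperature [7–9], but the results for general temperatures are mostly negative. Kuwahara [10] tuned the fields on the two ends of a chain and kept the others fixed. He showed that the ends can be entangled at every temperature if their distance is two, whereas for larger distances the critical temperature has a finite ceiling. Recently Scalet [11] proved that every thermal spin chain has a finite entanglement length, and Ref. [12] extended this to localizable entanglement with an explicit bound. That bound is doubly exponential in the ratio of the local energy scale, including the field, to $T$. To our knowledge, it has not been shown that fields can entangle spins at a distance greater than two at every temperature, and the true dependence of the range on the field is unknown.

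In this paper we settle both points for pairs of spins in the *XXZ* chain. Once the intermediate fields are also tuned, there is no temperature ceiling at any distance. We find the first two terms of the optimal range, with matching upper and lower bounds, and then apply the result to teleportation. Both ferromagnetic and antiferromagnetic chains are covered.

## 2. THE THERMAL ENTANGLEMENT OF THE *N*-QUBIT HEISENBERG *XXZ* MODEL

### 2.1 The model and its entanglement range

We consider the open chain

$$H=\frac12\Big[J\sum_{j=1}^{N-1}(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\lambda\sigma_j^z\sigma_{j+1}^z)+\sum_{j=1}^Nh_j\sigma_j^z\Big],\qquad |h_j|\le b, \tag{1}$$

with $J\neq0$ and $\lambda$ real. The case $N=2$ is the model of Ref. [4]; here $b$ bounds the whole field, including any uniform part. We use units with $|J|=1$ and $\beta=1/T$, and write $|1\rangle$ for spin up. For $J>0$ we rotate every second spin by $\pi$ about the $z$ axis. In both cases we then have

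$$H=V-\sum_jX_j,\qquad X_j=\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+,$$

where $V$ is diagonal.

Take two sites $x<y$ at distance $d=y-x$. In the basis $\{|11\rangle,|10\rangle,|01\rangle,|00\rangle\}$ their state is

$$\rho_{xy}=\begin{pmatrix}p_{11}&0&0&0\\0&p_{10}&c&0\\0&c&p_{01}&0\\0&0&0&p_{00}\end{pmatrix},\qquad c=\langle\sigma_x^+\sigma_y^-\rangle\ge0. \tag{2}$$

Its concurrence [13] is $2\max(c-\sqrt{p_{11}p_{00}},0)$. Let $R(b)$ be the largest $d$ for which $\rho_{xy}$ is entangled for some $N$, some $x$ and some fields $|h_j|\le b$.

Throughout, $T$ and $\lambda$ are fixed, $b$ is large, and

$$L=\ln b,\qquad \Lambda=L-1+5(\ln L)^2/L .$$

The letter $K$ denotes constants that depend only on $T$ and $\lambda$. All $O(\cdot)$ and $o(\cdot)$ estimates are uniform in $N$, in the sites and in the fields.

**Theorem 1.** *For all sufficiently large $b$,*

$$\frac{\beta b}{\Lambda}-3\le R(b)\le\beta\,\mathrm{li}(b)+K\sqrt b, \tag{3}$$

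*where $\mathrm{li}$ is the logarithmic integral.*

Since $\mathrm{li}(b)=b/[L-1+O(1/L)]$, restoring $J$ gives

$$R(b)=\frac{b}{T\,[\ln(b/|J|)-1+o(1)]}. \tag{4}$$

Equivalently, the smallest field strength that entangles two spins at a large distance $d$ is

$$b_c(d)=Td\,[\ln(Td/|J|)+\ln\ln d-1+o(1)]. \tag{5}$$

The lower bound comes from the following profile. Place a wall between two neighbouring sites, and say that the $n$th site on either side has *depth* $n$. Set

$$M=\Big\lfloor\frac{\beta b}{2\Lambda}\Big\rfloor,\qquad \delta=\frac{3\ln L}{L},\qquad a_n=b\,[\delta+(1-\delta)\min(n/M,1)]. \tag{6}$$

At depth $n$, apply the field $+a_n$ on the left and $-a_n$ on the right. Let $x$ be on the left at depth $m\le M$, and let $y$ be on the right at depth $m'\in\{m,m-1\}$, with $m'\ge1$. This realizes every distance $1\le d\le2M-1$. The spins may be the ends of the chain or lie in its bulk. Define

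$$\Pi_m=\prod_{n=1}^ma_n^{-1},\qquad f=\frac1\beta\sum_{\omega\in2\pi\mathbb Z/\beta}\ \prod_{n=1}^m\frac1{1+\omega^2/a_n^2},\qquad c_0=f\,\Pi_m\Pi_{m'}. \tag{7}$$

**Theorem 2.** *For the profile (6), uniformly in $m\le M$, we have $f\to\infty$, $f\le a_1$, and*

$$p_{01}=1-o(1),\qquad c=(1+o(1))c_0,\qquad p_{10}=(1+o(1))c_0^2,$$
$$p_{11}\le(1+o(1))\Pi_m^2,\qquad p_{00}\le(1+o(1))\Pi_{m'}^2. \tag{8}$$

It follows that $c/\sqrt{p_{11}p_{00}}\ge(1-o(1))f\to\infty$. Hence $R(b)\ge2M-1$, which gives the lower bound in (3). The rest of this section proves the upper bound and Theorem 2.

### 2.2 World lines

We use the standard imaginary-time representation [14], obtained by expanding $e^{-\beta H}$ in the hopping terms $X_j$.

A *history* gives the spins as piecewise constant functions on a time circle of length $\beta$. It changes by *jumps*, in which two opposite neighbouring spins are exchanged. Its weight is $\exp(-\int V\,dt)$, and the jump times are integrated with Lebesgue measure. The total weight is $Z$, and $p_{st}$ is the probability that $x,y$ have values $s,t$ at time $0$.

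An inserted operator $\sigma_j^\pm$ is a *source* of charge $\pm1$, which flips a single spin at a prescribed time. Thus $Zc$ is the total weight of histories with a $+$ source at $(x,0)$ and a $-$ source at $(y,0)$.

Put $u_j=|h_j|$, $\kappa=2|\lambda|$ and $\epsilon_j=\operatorname{sgn}h_j$, with $\epsilon_j=1$ if $h_j=0$. Call site $j$ *excited* when $\sigma_j^z=\epsilon_j$. Exciting it raises $V$ by an amount between $u_j-\kappa$ and $u_j+\kappa$. An *excursion* is a maximal time interval during which a site is excited. Orient it forward in time if $\epsilon_j=1$ and backward otherwise.

At a jump, one excursion arrives on the site that turns down, and one leaves on the site that turns up. The excursions therefore join into oriented *strings*. A string is either a closed loop or runs from a $+$ source to a $-$ source. A site that is excited at all times counts as a loop.

We shall use two operations.

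- *Deletion.* Removing a string leaves a valid history. So does removing a stretch of consecutive excursions, if its two end jumps are replaced by sources. If the removed excursions have sites $j_i$ and durations $\tau_i$, the old weight is at most $\exp[-\sum_i(u_{j_i}-\kappa)\tau_i]$ times the new one.
- *Insertion.* Non-overlapping strings can be added on sites that carry no excursion. This multiplies the weight by at least $\exp[-\sum_i(u_{j_i}+\kappa)\tau_i]$.

**Lemma 1.** *The probability $q(S)$ that a set $S$ of sites carries no excursion satisfies*

$$q(S)\ge\exp\Big[-K\sum_{j\in S}(1+u_j)^{-1}\Big].$$

*Proof.* Let $n_j$ project onto the excited state of site $j$. Assign each bond touching $S$ to one of its ends $j\in S$. Its hopping operator $X$ has norm one and changes $n_j$. Hence $|\langle\psi|X|\psi\rangle|\le2\|n_j\psi\|$ for unit vectors $\psi$, and $X\le an_j+1/a$ for every $a>0$. Taking $a=(1+u_j)/4$ gives

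$$H\ge H_S+\sum_{j\in S}\Big[\Big(\frac{u_j-1}2-\kappa\Big)n_j-\frac8{1+u_j}\Big],$$

where $H_S$ is the Hamiltonian of the other sites with $S$ frozen in its unexcited state. Since $q(S)=\operatorname{tr}e^{-\beta H_S}/Z$, we obtain

$$q(S)^{-1}\le\prod_{j\in S}e^{8\beta/(1+u_j)}\big(1+e^{-\beta[(u_j-1)/2-\kappa]}\big).$$

The logarithm of each factor is at most $K/(1+u_j)$. ∎

For a nearest-neighbour walk $\gamma=(j_0,\dots,j_r)$ and positive rates $D_j$, write $g_D(\gamma)=\prod_{i=0}^rD_{j_i}^{-1}$.

**Lemma 2.** *Suppose that $D_j\ge D_*\ge4$ on an interval containing the sites $i\le k$. The sum of $g_D$ over walks from $i$ to $k$ in this interval is at most $\prod_{j=i}^k(D_j-4/D_*)^{-1}$.*

*Proof.* In any subinterval, the sum $G_j$ over closed walks at $j$ is at most $\sum_r2^rD_*^{-r-1}\le2/D_*$. Splitting a closed walk at its returns to $j$ gives $G_j=(D_j-G'-G'')^{-1}$, where $G'$ and $G''$ are closed-walk sums on the two sides of $j$. Thus $G_j\le(D_j-4/D_*)^{-1}$. Now split a walk from $i$ to $k$ at its last visits to $i,i+1,\dots,k-1$. ∎

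The next estimate is the complex-rotation bound of McBryan and Spencer and of Koma and Tasaki [15], with several sources.

**Lemma 3.** *Let $k\le l$. Suppose that the sources form one group of total charge $+1$ on sites $\le k$ and another of total charge $-1$ on sites $\ge l$. Then the total weight is at most $Ze^{-I(l-k)}$, where*

$$I=\max_{\xi\ge0}\,[\xi-\beta(\cosh\xi-1)]>0 .$$

*Proof.* The weight is a trace $\operatorname{tr}\prod_iO_ie^{-t_iH}$, with $\|O_i\|=1$ and $\sum t_i=\beta$. Conjugate every factor by $\exp(\sum_j\xi_j\sigma_j^z/2)$. Here $\xi_j$ vanishes for $j\le k$, increases with slope $\xi$ on $[k,l]$, and is constant for $j\ge l$. The sources yield the factor $e^{-\xi(l-k)}$.

The conjugated Hamiltonian has Hermitian part $H'\ge H-(l-k)(\cosh\xi-1)$. For Schatten norms, $\|e^A\|_p\le\|e^{(A+A^\dagger)/2}\|_p$ [16, Theorem IX.3.1]. Hölder's inequality with exponents $\beta/t_i$ therefore bounds the remaining trace by $\operatorname{tr}e^{-\beta H'}\le Ze^{\beta(l-k)(\cosh\xi-1)}$. ∎

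### 2.3 Separability for every profile

Exponential decay of $c$, together with a lower bound on the populations, gives $R=O(b)$, in the spirit of Ref. [11]. To reach (3), we must bound $c$ and $\sqrt{p_{11}p_{00}}$ by the same products of inverse fields, so that these products cancel. The competition between these two quantities was analysed in Ref. [10] for strong fields on the end spins.

**Lemma 4.** *Let $x\le k\le l\le y$, and suppose that $u_j\ge\kappa+4$ on $(x,k)\cup(l,y)$. Then*

$$c\le(1+\beta)^2e^{-I(l-k)}\prod_{j\in(x,k)\cup(l,y)}(u_j-\kappa-1)^{-1}. \tag{9}$$

*Proof.* Every history contributing to $c$ has one open string, from $x$ to $y$. If $k\ge x+2$, delete the stretch between its first arrival at $k$ and its last preceding departure from $x$. This stretch follows a walk from $x+1$ to $k-1$ inside $(x,k)$. It leaves a $-$ source at $x$ and a $+$ source at $k$. If $y\ge l+2$, do the same between $l$ and $y$.

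The original history is determined by the deleted stretches and the remainder. For fixed stretches, Lemma 3 bounds the total weight of the remainders by $Ze^{-I(l-k)}$. Integrating a stretch over its starting time and its durations gives at most $\beta g_{u-\kappa}(\gamma)$. Lemma 2 with $D_*=4$ sums over the walks. ∎

**Lemma 5.** *Let $x\le k<l\le y$, $v_j=u_j+\kappa+1$ and $S=[x,k]\cup[l,y]$. For arbitrary fields,*

$$\sqrt{p_{11}p_{00}}\ge\frac{q(S)}{d+1}\,e^{-\beta(v_k+v_l)/2}\prod_{j\in[x,k)\cup(l,y]}v_j^{-1}. \tag{10}$$

*Proof.* We construct loops on $[x,k]$ for which $x$ is excited at time $0$. Take independent exponential variables $\tau_j$ with rates $v_j$, for $x\le j<k$, and set

$$t_{x-1}=0,\qquad t_j=\sum_{i=x}^j\epsilon_x\epsilon_i\tau_i .$$

Let $r$ be the first $j\in[x,k)$ with $t_j\notin(0,\beta/2)$, or $r=k$ if there is none. Denote the probability of the value $r$ by $\pi_r$.

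These data define a *half-loop* in the time interval $[0,\beta/2]$. For $x\le j<r$, site $j$ is excited between $t_{j-1}$ and $t_j$, and a jump joins it to $j+1$ at time $t_j$. Site $r$ is excited from $t_{r-1}$, in the direction $\epsilon_x\epsilon_r$, up to the boundary of the interval. Call the length of this last piece $\tau_*$. By the orientation rule, every jump exchanges opposite spins.

Let $A_r$ be the integral of $\exp(-\sum_{j<r}v_j\tau_j-v_r\tau_*)$ over the half-loops ending at $r$. For $r<k$, the factor $e^{-v_r\tau_*}$ is exactly the probability of leaving the interval at step $r$. Hence $A_r=\pi_r\prod_{x\le j<r}v_j^{-1}$. For $r=k$ we use $\tau_*\le\beta/2$. Since $v_j\ge1$, in all cases

$$A_r\ge\pi_r\,e^{-\beta v_k/2}\prod_{j\in[x,k)}v_j^{-1}.$$

All half-loops with the same $r$ have the same spin configurations at times $0$ and $\beta/2$. Any one of them can therefore be glued to the time reflection of any other, which gives a valid loop. By the Cauchy–Schwarz inequality, these loops have total insertion factor at least

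$$Y_x=\sum_rA_r^2\ge\frac{e^{-\beta v_k}}{d+1}\prod_{j\in[x,k)}v_j^{-2}.$$

The same construction on $[l,y]$ gives a factor $Y_y$.

Now start from the histories with no excursion on $S$. Inserting a left loop, a right loop, both or neither produces any prescribed values of the spins $x,y$ at time $0$. The spin $x$ is excited in exactly one of the states $|11\rangle$ and $|00\rangle$, and so is $y$. Thus $p_{11}p_{00}\ge q(S)^2Y_xY_y$. ∎

*Proof of the upper bound in Theorem 1.* Suppose that $c>\sqrt{p_{11}p_{00}}$. Taking $k=x$ and $l=y$ in (9) and (10) gives $Id-\ln(d+1)\le\beta b+K$. Hence $d\le Kb$.

Choose a site of $[x,y]$ at which $u_j$ is smallest. Let $[k_0,l_0]$ be the smallest interval containing this site and all sites of $[x,y]$ with $u_j\le\sqrt b$. Apply (9) to $[k_0,l_0]$, and apply (10) to any $[k,l]$ with $k<l$ and $[k_0,l_0]\subseteq[k,l]\subseteq[x,y]$.

All sites in the two products have $u_j>\sqrt b$, and there are at most $Kb$ of them. Replacing $u_j-\kappa-1$ and $v_j$ by $u_j$ therefore changes the products by factors $e^{O(\sqrt b)}$. Lemma 1 gives $q(S)\ge e^{-K\sqrt b}$. Including the sites $x,y$ in the product (9), when they lie outside $[k_0,l_0]$, costs at most a factor $b^2$. After cancellation,

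$$\beta\max(u_k,u_l)\ge I(l_0-k_0)+\sum_{j\in[k,l]\setminus[k_0,l_0]}\ln u_j-E,\qquad E=K\sqrt b. \tag{11}$$

If $k_0<l_0$, both ends of this interval have fields at most $\sqrt b$. Taking $[k,l]=[k_0,l_0]$ then gives $l_0-k_0=O(\sqrt b)$. This bound is trivial if $k_0=l_0$.

Order the remaining $Q=d-(l_0-k_0)$ fields as $U_1\le\dots\le U_Q$. Let $[k,l]$ be the smallest interval containing $[k_0,l_0]$ and the sites of $U_1,\dots,U_n$. Its ends have fields at most $U_n$, so (11) implies

$$\beta U_n\ge s_n-E,\qquad s_n=\sum_{i\le n}\ln U_i. \tag{12}$$

The function $\Psi(s)=\ln\max\{\sqrt b,(s-E)/\beta\}$ is nondecreasing, and $s_n-s_{n-1}=\ln U_n\ge\Psi(s_n)$. Each interval $[s_{n-1},s_n]$ thus contributes at least $1$ to $\int ds/\Psi(s)$. Also $s_Q\le\beta b+E$. Therefore

$$Q\le\int_0^{\beta b+E}\frac{ds}{\Psi(s)}=\frac{2(E+\beta\sqrt b)}{L}+\beta\int_{\sqrt b}^b\frac{du}{\ln u}\le\beta\,\mathrm{li}(b)+O(\sqrt b).$$

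Adding $l_0-k_0$ completes the proof. ∎

### 2.4 The domain-wall profile

*Proof of Theorem 2.* The small parameter is

$$\nu=\sum_{j=x}^yu_j^{-1}\le\frac{2M}{\delta b}=O(1/\ln L).$$

For each fixed $\omega$, the product in (7) is at least $\exp[-\omega^2M/(\delta b)^2]$, which tends to $1$. Hence $f\to\infty$ uniformly in $m$. Keeping only the factor $n=1$ gives $f\le(a_1/2)\coth(\beta a_1/2)\le a_1$. The unexcited state of $x,y$ is $|01\rangle$, so Lemma 1 gives $p_{01}\ge q([x,y])=1-O(\nu)$.

Consider strings that start and end at time $0$ and follow a walk $\gamma=(j_0,\dots,j_r)$ with $r\ge1$. Integration over their jump times is described by

$$w_D(\gamma)=\int_{(0,\beta)^{r+1}}e^{-\sum_iD_{j_i}\tau_i}\,\delta_\beta\Big(\sum_i\epsilon_{j_i}\tau_i\Big)\,d\tau_0\cdots d\tau_r,$$

where $\delta_\beta$ is the $\beta$-periodic delta function. For $r=0$ we set $w_D=e^{-\beta D_{j_0}}$, corresponding to a site that is always excited. Using the delta function to eliminate one duration gives

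$$w_D(\gamma)\le D_j\,g_D(\gamma)\quad\text{for every site $j$ visited by }\gamma. \tag{13}$$

Let $W_{ij}$ be the sum of $w_{u-\kappa}(\gamma)$ over walks from $i$ to $j$. Reversing walks shows that $W_{ij}=W_{ji}$. Cut the loops through $(x,0)$ and $(y,0)$ at these points. Deletion then gives

$$c\le W_{xy},\qquad p_{11}\le W_{xx},\qquad p_{00}\le W_{yy},\qquad p_{10}\le W_{xy}^2+W_{xx}W_{yy}. \tag{14}$$

The last two terms correspond to the two points lying on the same loop or on different loops.

*The coherence.* Let $\gamma_0$ be the straight walk from $x$ to $y$. The Fourier series of $\delta_\beta$ gives

$$w_D(\gamma_0)=\frac1\beta\sum_\omega\prod_{j=x}^y\frac{1-e^{-\beta D_j}}{D_j+i\epsilon_j\omega}.$$

Take $D=u\pm\kappa$. Two sites of equal depth contribute $(D_j^2+\omega^2)^{-1}$ to the denominator product. If $m'=m-1$, the unpaired site contributes $D_x/(D_x^2+\omega^2)$ after we combine $\omega$ with $-\omega$. All terms are then positive, and comparing them with (7) term by term gives

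$$w_{u\pm\kappa}(\gamma_0)=(1+O(\nu))c_0 .$$

Inserting the straight string yields $c\ge q([x,y])\,w_{u+\kappa}(\gamma_0)=(1-O(\nu))c_0$.

Every other walk from $x$ to $y$ visits a site of depth $1$. By (13) and Lemma 2, with $D=u-\kappa$ and $D_*=a_1-\kappa$, these walks contribute at most

$$a_1\Big[\prod_{j=x}^y(D_j-4/D_*)^{-1}-\prod_{j=x}^yD_j^{-1}\Big]=O(\nu)\,\Pi_m\Pi_{m'}=o(c_0).$$

Thus $c$ and $W_{xy}$ are both $(1+o(1))c_0$.

*The populations.* Consider closed walks at $x$ that visit a site $i\ge x$ and stay in an interval where $D_j\ge4$. Split them at the first visit to $i$. By (13) and Lemma 2,

$$\sum_\gamma w_D(\gamma)\le D_i^2\prod_{j=x}^i(D_j-1)^{-2}. \tag{15}$$

Taking $i$ just to the right of the wall shows that the walks crossing the wall contribute at most $(1+O(\nu))\Pi_m^2$ to $W_{xx}$.

The remaining walks stay on the left. All their excursions run forward in time, so their total duration is at least $\beta$. Let $n\le m$ be the least depth visited, and set $\eta=L^{-2}$ and $\mu=(1-\eta)a_n-\kappa>0$. On every visited site, $u_j-\kappa\ge\mu+\eta u_j$. Hence $w_{u-\kappa}(\gamma)\le e^{-\beta\mu}w_{\eta u}(\gamma)$. By (15), these walks contribute at most

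$$4e^{-\beta\mu}\prod_{i=n+1}^m\Big(\frac2{\eta a_i}\Big)^2\le K\,\Pi_m^2\,e^{-2M\Phi_n}, \tag{16}$$

where

$$\Phi_n=(1-\eta)\Lambda\frac{a_n}b-\frac1M\sum_{i=1}^n\ln a_i-\Big(1-\frac nM\Big)\ln\frac2\eta .$$

Here we used $\beta b\ge2M\Lambda$ and $m\le M$.

Since $a_i$ increases, the mean of $\ln a_i$ over $i\le n$ is at most its mean over $i\le M$. Comparison with an integral bounds the latter by

$$\bar L=L-1+\frac{\delta\ln(1/\delta)}{1-\delta}+\frac{\ln(1/\delta)}M\le L-1+(3+o(1))\frac{(\ln L)^2}L .$$

With $s=n/M$, we obtain

$$\Phi_n\ge(1-s)\big[(1-\eta)\Lambda\delta-\ln(2/\eta)\big]+s\big[(1-\eta)\Lambda-\bar L\big].$$

The first bracket is $(1-o(1))\ln L$, and the second is at least $(2-o(1))(\ln L)^2/L$. Hence $\Phi_n\ge(\ln L)^2/L$ for every $n$ once $b$ is large. Because $M\sim\beta b/(2L)$, the sum of (16) over $n$ is $o(\Pi_m^2)$.

We conclude that $W_{xx}\le(1+o(1))\Pi_m^2$. The same argument on the right gives $W_{yy}\le(1+o(1))\Pi_{m'}^2$. In particular $W_{xx}W_{yy}=o(c_0^2)$, so (14) gives the upper bounds on $p_{11}$, $p_{00}$ and $p_{10}$. Finally, positivity of $\rho_{xy}$ gives $p_{10}\ge c^2$. ∎

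The physical content of the proof is the following. Carrying a spin flip through a site with a strong field $u$ costs a factor $|J|/u$ in amplitude. The coherence must exceed the probability $e^{-b/T}$ of a thermal flip, which explains the leading balance $d\ln(b/|J|)\approx b/T$. Weaker inner fields help the coherence, but they also allow thermal flips that reach $x$ and $y$ virtually. Inequality (12) limits how weak these fields can be. A nearly linear ramp saturates it and produces the term $-1$ in (4).

## 3. ENTANGLEMENT TELEPORTATION

As in Refs. [2, 4], we use two copies of the channel to teleport

$$|\varphi\rangle_{in}=\cos\theta|11\rangle+e^{i\phi}\sin\theta|00\rangle,\qquad 0\le\theta\le\pi/2,\qquad C_{in}=\sin2\theta .$$

In each copy a sender holds spin $x$ and a receiver holds spin $y$. All four parties may perform local operations and communicate classically.

If $d>R(b)$, each resource is a mixture of product states. The output of the two receivers is then separable for every protocol. This remains true with postselection and with any number of copies.

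Now take the profile (6) and any $d\le2M-1$. The state (8) is close to $|01\rangle$, so we first apply local filters, a standard device [17]:

$$F_x=|1\rangle\langle1|+\sqrt f\,\Pi_m|0\rangle\langle0|,\qquad F_y=|0\rangle\langle0|+\sqrt f\,\Pi_{m'}|1\rangle\langle1|. \tag{17}$$

They are valid measurement operators because $f\le a_1$ and $\Pi_m,\Pi_{m'}\le1/a_1$.

By Theorem 2, all four entries in the central block of the unnormalized filtered state equal $(1+o(1))c_0^2$. Its two corner entries are $O(c_0^2/f)$. The filters therefore succeed with probability

$$P_s=(2+o(1))c_0^2\ge b^{-2d-2}, \tag{18}$$

and on success the state tends to $(|01\rangle+|10\rangle)/\sqrt2$.

Let $P_\pm$ be its weights on $(|01\rangle\pm|10\rangle)/\sqrt2$, and put $P_0=1-P_+-P_-$. Then $P_+=1-o(1)$. Standard teleportation through this state is a Pauli channel [18]. It applies $I,\sigma^z,\sigma^x,\sigma^y$ with probabilities $P_+,P_-,P_0/2,P_0/2$, respectively.

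Two such channels multiply the input coherence by $(P_+-P_-)^2$. They give each of $|10\rangle$ and $|01\rangle$ the population $P_0(1-P_0)$. Conditioned on success in both chains, we thus find

$$C_{out}=\max\big[(P_+-P_-)^2C_{in}-2P_0(1-P_0),\,0\big]=C_{in}-o(1), \tag{19}$$

uniformly in the input and in $d\le2M-1$.

The protocol can also be made deterministic. If any filter fails, both receivers prepare $|0\rangle$. The output is then $P_s^2\rho_{out}+(1-P_s^2)|00\rangle\langle00|$, with concurrence $P_s^2C_{out}$. For any fixed $C_{in}>0$, this is positive when $b$ is large.

Equation (4) is therefore also the range of entanglement teleportation. Moreover, the concurrence of the unfiltered channel is at most $2c=O(1/a_1)$ and tends to zero. The absence of a minimum channel entanglement, observed in Ref. [4] for neighbouring spins at $T=0$, thus holds at every positive temperature and every distance.

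## 4. THE FIDELITY OF TELEPORTATION

With a separable resource, the average fidelity of deterministic qubit teleportation is at most $2/3$. With a resource of Bell weight $P$, the standard protocol has average fidelity $(2P+1)/3$ [19]. No protocol can therefore beat the classical value for $d>R(b)$.

For the profile (6) and $d\le2M-1$, the heralded fidelity is $(2P_++1)/3=1-o(1)$. For an arbitrary pure two-qubit input sent through two chains, it is at least $P_+^2=1-o(1)$.

The filters act before the input is touched. If they fail, the parties can use the classical measure-and-prepare protocol instead. The unconditional fidelity for one qubit is then

$$F=\frac23+\frac{P_s}3(2P_+-1)>\frac23. \tag{20}$$

For odd $d$, no filter is needed. In this case $m'=m$, so (8) gives $p_{11}+p_{00}=o(c_0)$. The Bell weight of $\rho_{xy}$ is $(p_{10}+p_{01})/2+c$, and the standard protocol achieves

$$F=\frac23+\frac{2c-p_{11}-p_{00}}3=\frac23+\Big(\frac23+o(1)\Big)c_0. \tag{21}$$

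## 5. CONCLUSION

We have determined the range of teleportation between two spins of a thermal *XXZ* chain, optimized over all longitudinal fields of strength at most $b$. Entanglement of the pair, fidelity above $2/3$, and nearly perfect heralded entanglement teleportation all have the range $b/\{T[\ln(b/|J|)-1+o(1)]\}$. The anisotropy and the sign of $J$ affect neither of the two leading terms. In particular, the temperature ceiling of Ref. [10] disappears when the intermediate fields are tuned. The entanglement lengths of Refs. [11, 12] must also grow with the field, at least as fast as (4), even at high temperature.

The law is asymptotic in $b$ at fixed $T$ and $\lambda$, and our upper bound concerns two single spins, not extended regions. The heralding probability and the unconditional advantage decrease at least exponentially with distance, so the result describes what is possible in principle, not an efficient communication scheme. The exact size of the $o(1)$ term in (4), which we have bounded by $O((\ln L)^2/L)$, remains open.

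## REFERENCES

[1] C. H. Bennett, G. Brassard, C. Crépeau, R. Jozsa, A. Peres and W. K. Wootters, Phys. Rev. Lett. **70**, 1895 (1993).

[2] J. Lee and M. S. Kim, Phys. Rev. Lett. **84**, 4236 (2000).

[3] Y. Yeo, arXiv:quant-ph/0205014; Y. Yeo, T. Liu, Y.-E. Lu and Q.-Z. Yang, arXiv:quant-ph/0407137.

[4] Y. Zhou and G.-F. Zhang, arXiv:0808.2406.

[5] T. Kuwahara and N. Hatano, arXiv:1104.0485.

[6] A. Bakshi, A. Moitra and X. Tan, arXiv:2604.08408.

[7] L. Campos Venuti, C. Degli Esposti Boschi and M. Roncaglia, arXiv:quant-ph/0703202.

[8] L. Amico, F. Baroni, A. Fubini, D. Patanè, V. Tognetti and P. Verrucchi, arXiv:cond-mat/0602268.

[9] F. C. Alcaraz, A. Saguia and M. S. Sarandy, arXiv:quant-ph/0312039.

[10] T. Kuwahara, arXiv:1204.2337.

[11] S. O. Scalet, arXiv:2602.20694.

[12] S. Pilatowsky-Cameo, G. Styliaris, A. Bakshi and D. Malz, arXiv:2609.35973.

[13] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

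[14] J. Ginibre, Commun. Math. Phys. **14**, 205 (1969); N. V. Prokof'ev, B. V. Svistunov and I. S. Tupitsyn, JETP **87**, 310 (1998).

[15] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[16] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997).

[17] N. Gisin, Phys. Lett. A **210**, 151 (1996); F. Verstraete and H. Verschelde, Phys. Rev. Lett. **90**, 097901 (2003).

[18] G. Bowen and S. Bose, Phys. Rev. Lett. **87**, 267901 (2001).

[19] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. A **60**, 1888 (1999).
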